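\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\R}{\mathbf{R}}
\newcommand*{\PP}{\mathcal{P}}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\title[Rank rigidity for the Hilbert and Thompson metrics]{Symmetric cones and rank rigidity for the Hilbert and Thompson metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Any two points of a symmetric cone lie in a flat of maximal dimension for the Hilbert metric. We determine all finite dimensional convex cones with this property: they are the products of symmetric cones and of cones having no flat of dimension two. An irreducible cone which has this property and contains a flat of dimension two therefore comes from a euclidean Jordan algebra. There is a similar statement for the Thompson metric. A rank rigidity theorem for Hilbert geometries with a cocompact discrete group of automorphisms was proved by A.~Zimmer in \cite{Z}. Here we assume no group action, no regularity of the boundary and nothing about the faces. We also construct polytopes showing that the flats have to be of maximal dimension, so that Zimmer's statement becomes false when the group is simply omitted.
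\end{abstract}
\maketitle

\section{Preliminaries}

Throughout, $V\neq0$ is a finite dimensional real vector space. A \emph{cone} is a closed convex cone $C\subset V$ which contains no line and has non-empty interior $C^\circ$. We write $x\leq y$ when $y-x\in C$, and $C^*\subset V^*$ is the dual cone. If $V=V_1\oplus V_2$ and $C=C_1+C_2$ for cones $C_i\subset V_i$, then $C$ is the \emph{product} $C_1\times C_2$. A cone which is not a product is \emph{irreducible}, and its dual is then irreducible too. A cone is \emph{symmetric} if it is self-dual for some scalar product and its linear automorphisms act transitively on its interior. The symmetric cones are the cones of squares of euclidean Jordan algebras, see \cite{FK}.

For $x,y\in C^\circ$ put
\[
\mathrm M(x,y)=\inf\{\,t>0\mid x\leq ty\,\}=\max_{\rho\in C^*\setminus\{0\}}\rho(x)/\rho(y).
\]
The Thompson metric on $C^\circ$ and the Hilbert metric on the set $\Omega$ of rays of $C^\circ$ are
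\[
d_T(x,y)=\log\max\bigl(\mathrm M(x,y),\mathrm M(y,x)\bigr),\qquad
d_H(x,y)=\log\bigl(\mathrm M(x,y)\mathrm M(y,x)\bigr).
\]

\begin{defi}
A \emph{$k$-flat} is a subset of $(\Omega,d_H)$ isometric to some normed space of dimension $k$. It is not required to be convex.
\end{defi}

\begin{defi}
A \emph{frame} is a family $p_1,\dots,p_m\in C$ with sum in $C^\circ$ for which there are $\rho_1,\dots,\rho_m\in C^*$ with $\rho_i(p_j)=\delta_{ij}$. The \emph{rank} $r$ of $C$ is the largest size of a frame. Two points are \emph{simultaneously diagonalisable} if they lie in the span of a frame of size $r$.
\end{defi}

The section of $C$ by the span of a frame of size $m$ is an orthant meeting $C^\circ$, and by the Hahn--Banach theorem every such section comes from a frame. Its image in $\Omega$ is called a properly embedded simplex. In logarithmic coordinates the open orthant is isometric to $\ell_\infty^m$ for $d_T$, and the simplex is an $(m-1)$-flat \cite{dlH}. The cones of rank one are the half-lines. The cones of rank two are the other cones without a properly embedded triangle. They include the strictly convex cones, and also the cones over a square or over an octahedron.

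An \emph{atom} is a non-zero element of an extreme ray of $C$.

\begin{lemma}\label{lem:easy}
The rank of a product is the sum of the ranks. In a product of symmetric cones and cones of rank two, any two interior points are simultaneously diagonalisable.
\end{lemma}
\begin{proof}
A minimal family of atoms with sum in $C^\circ$ is a frame. Conversely, write each element of a frame as a sum of atoms and extract such a minimal family. It keeps at least one atom from each element. So the rank is the largest size of such a family, and this is additive because each atom lies in one factor.

It is now enough to treat one factor, and the case of rank two is obvious. In a symmetric cone the faces are generated by idempotents, and the partial sums of a frame generate strictly increasing faces. Hence Jordan frames are frames of maximal size. We send the first point to the unit by an automorphism and apply the spectral theorem to the second.
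\end{proof}

For faces $F,Z$ of $C$ we write $F^\circ$ for the relative interior, $F\vee Z$ for the face generated by $F\cup Z$, and $F^\perp$ for the set of $\rho\in C^*$ vanishing on $F$. An element $a\in C$ written in the place of a face stands for the face it generates, which is $\{\,x\in C\mid x\leq ta\text{ for some }t>0\,\}$. Thus $a\vee b=C$ means $a+b\in C^\circ$. This is an open condition, equivalent to $a^\perp\cap b^\perp=\{0\}$.

\begin{defi}
Two faces $F$ and $Z$ are \emph{complements} of each other if $F\vee Z=C$ and $F\cap Z=\{0\}$.
\end{defi}

If $a\vee Z=C$ and $z$ is a maximal element of the compact set $\{\,z\in Z\mid z\leq a\,\}$, then $a-z$ is a complement of $Z$. In particular a face $F$ with $F\vee Z=C$ contains a complement of $Z$.

\begin{defi}
A non-zero $\rho\in C^*$ is \emph{smooth at} $a\in C$ if $a^\perp=\R_+\rho$. It is \emph{smooth} if it is smooth at some point.
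\end{defi}

By the theorem of Straszewicz \cite[Theorem 18.6]{R}, every atom of $C^*$ is a limit of smooth functionals. Hence inequalities in $V$ can be tested on smooth functionals.

\begin{lemma}\label{lem:irr}
Let $C$ be irreducible.
\begin{enumerate}
\item An endomorphism of $V^*$ having every smooth functional as an eigenvector is scalar.
\item Call two atoms \emph{neighbours} if some smooth functional is positive on both. Then any two atoms are joined by a chain of neighbours.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $C^*$ is the product of its intersections with the eigenspaces. If (2) fails, the atoms fall into two non-empty classes without neighbours across them, spanning subspaces $V_1$ and $V_2$. Every smooth functional vanishes on $V_1$ or on $V_2$. So $V_1\cap V_2=0$ and $C$ is a product.
\end{proof}

We will prove in Theorem \ref{thm:main} that the cones of Lemma \ref{lem:easy} are the only ones for which any two points of $\Omega$ lie in a flat of the largest possible dimension.

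Simultaneous diagonalisation is the tool by which Bosch\'e \cite{B} finds the Hilbert isometries of symmetric cones. The later characterisations of these cones by Walsh \cite{W} and by Roelands and Tiersma \cite{RT} start from a special isometry, and that of Barnum and Hilgert \cite{BH} from a group acting transitively on frames. Our model is the rank rigidity theorem of Ballmann \cite{Ba} and Burns and Spatzier \cite{BS}. Its analogue for Hilbert geometries is due to Zimmer \cite{Z}: if $C$ is irreducible, a discrete group of projective automorphisms acts cocompactly on $\Omega$, and any two points lie in a properly embedded simplex of dimension at least two, then $C$ is symmetric. For CAT(0) spaces, flats of maximal dimension are used by Stadler \cite{S}, who also assumes a periodic flat and a bound on the dimension of the Tits boundary; see \cite{RR} for recent work in that setting. We have to construct all the automorphisms, and we do not bound the length of chains of faces, which can exceed the rank as the square shows.

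\section{Flats of the Hilbert and Thompson metrics}

We first turn flats into linear data. The next lemma is a classical observation of Figiel \cite{F}.

\begin{lemma}\label{lem:figiel}
Let $v$ be a unit vector of a normed space $E$ at which the norm has derivative $\xi$. If $f:E\to\R$ is $1$-Lipschitz and $f(tv)=t$ for all $t\in\R$, then $f=\xi$.
\end{lemma}
\begin{proof}
Let $t\to+\infty$ in $t-\|tv-u\|\leq f(u)\leq\|tv+u\|-t$.
\end{proof}

Let $\Pi\subset E^*$ be a polytope with support function $h_\Pi$. We say that $\sigma:E\to C$ is \emph{controlled} by $\Pi$ if
\[
\forall u,v\in E,\quad \sigma(u)\leq e^{h_\Pi(u-v)}\sigma(v).
\]
A vertex $\ell$ of $\Pi$ is \emph{realised} if $\rho\circ\sigma=e^{\ell}$ for some $\rho\in C^*$.

\begin{prop}\label{prop:hilbert}
Let $E$ be a normed space of dimension $k\geq1$. Every isometric embedding of $E$ in $(\Omega,d_H)$ has a lift $\sigma:E\to C^\circ$ controlled by a $k$-dimensional polytope all of whose vertices are realised.
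\end{prop}
\begin{proof}
Start with any continuous lift $\sigma$. For $\rho$ in the compact set $\{\,\rho\in C^*\mid\rho(\sigma(0))=1\,\}$ let $f_\rho=\log(\rho\circ\sigma)$, and put
\[
\psi(u,v)=\log\mathrm M(\sigma(u),\sigma(v))=\max_\rho\bigl(f_\rho(u)-f_\rho(v)\bigr).
\]
Since $\psi(u,v)+\psi(v,u)=\|u-v\|$, each $f_\rho-f_{\rho'}$ is $1$-Lipschitz. Let $v$ and $\xi$ be as in Lemma \ref{lem:figiel}. For every $n$ some $f_\rho-f_{\rho'}$ increases by $2n$ from $-nv$ to $nv$. Passing to a limit, we find $\rho$ and $\rho'$ with $f_\rho-f_{\rho'}=\xi$.

Only finitely many $\xi$ can arise. Indeed, let $A$ be the ring spanned by the functions $e^\eta$, $\eta\in E^*$. These functions are a basis of $A$. By analyticity $A$ is a domain and the continuous functions on $E$ form a torsion-free $A$-module. So the submodule generated by the finite dimensional space $\mathcal F=\{\,\rho\circ\sigma\mid\rho\in V^*\,\}$ embeds in some $A^d$. The image of $\mathcal F$ involves a finite set $S$ of exponents. As $e^\xi\mathcal F\cap\mathcal F\neq0$, we get $\xi\in S-S$.

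The norm is therefore polyhedral, and the $\xi$ are the vertices of the dual ball. For each of them choose a function $f_\xi$ among the $f_\rho$, in such a way that $f_\xi-f_{-\xi}=\xi$. Let $\Sigma_\xi=\{\,v\mid\xi(v)=\|v\|\,\}$. For $v\in\Sigma_\xi$ the inequalities $f_\xi(u+v)-f_\xi(u)\leq\psi(u+v,u)$ and $f_{-\xi}(u)-f_{-\xi}(u+v)\leq\psi(u,u+v)$ add up to an equality. Hence
\begin{equation}\label{eq:calib}
\forall u\in E,\ \forall v\in\Sigma_\xi,\quad \psi(u+v,u)=f_\xi(u+v)-f_\xi(u).
\end{equation}

We claim that all the differences $f_\xi-f_\eta$ are linear. We may assume that $k\geq2$ and that $\Sigma_\xi$ and $\Sigma_\eta$ share a wall, spanning a hyperplane $\ker\alpha_1$. By \eqref{eq:calib}, $f_\xi-f_\eta=g_1\circ\alpha_1$ for a Lipschitz function $g_1$. Follow a generic half-circle centred at $0$ which starts in $\Sigma_\xi$ and leaves it through this wall. It ends in $\Sigma_{-\xi}$ and crosses walls spanning distinct hyperplanes $\ker\alpha_1,\dots,\ker\alpha_n$. Thus
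\[
\xi=f_\xi-f_{-\xi}=\sum_{1\leq j\leq n}g_j\circ\alpha_j .
\]
Given $t\in\R$, take finite differences along vectors $w_j\in\ker\alpha_j$ with $\alpha_1(w_j)=t$ for $j\geq2$, and then twice along a vector $w$ with $\alpha_1(w)=t$. We find that the difference of order $n+1$ and step $t$ of $g_1$ vanishes. By Fr\'echet's theorem $g_1$ is a polynomial. It is Lipschitz and vanishes at $0$, so it is linear, as claimed.

After multiplying $\sigma$ by $e^{-f_\eta}$ for one $\eta$, all the $f_\xi$ are linear. If $\Pi$ is their convex hull, \eqref{eq:calib} gives $\psi(u,v)=h_\Pi(u-v)$. Finally $\dim\Pi=k$ because $h_\Pi(v)+h_\Pi(-v)=\|v\|$.
\end{proof}

\begin{prop}\label{prop:thompson}
An isometric embedding $\sigma:\ell_\infty^m\to(C^\circ,d_T)$ is controlled by the dual unit ball, and all the vertices of some facet of this ball are realised.
\end{prop}
\begin{proof}
The first assertion follows from the definition of $d_T$. Now the $f_\rho$ themselves are $1$-Lipschitz. The same limit argument along the $i$-th coordinate axis gives a $\rho$ and a sign $\epsilon_i$ with $f_\rho(u)=\epsilon_iu_i$. These $m$ linear forms are the vertices of a facet.
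\end{proof}

\begin{defi}
Let $x,y\in C$ with $x+y\in C^\circ$. A \emph{datum} of size $m$ for $(x,y)$ consists of elements $q_i,y_i\in C$ and $\rho_i\in C^*$, $1\leq i\leq m$, such that
\begin{gather*}
\rho_i(q_j)=\delta_{ij},\qquad \sum_i\rho_i(x)q_i\leq x,\qquad \rho_i(y)q_i\leq y\ \text{ for each }i,\\
y=\sum_iy_i,\qquad \rho_i(y_j)=0\ \text{ for }i\neq j .
\end{gather*}
A cone of rank $r$ has \emph{property} (D) if every such pair has a datum of size $r$.
\end{defi}

We can always normalise a datum by $\rho_i(x+y)=1$, and then $q_i\leq x+y$. So if pairs converge to a pair with sum in $C^\circ$, a subsequence of their normalised data converges to a datum for the limit. In particular it suffices to check (D) for $x,y\in C^\circ$.

\begin{prop}\label{prop:datum}
Let $\sigma:E\to C^\circ$ be controlled by $\Pi$, and suppose that all the vertices of an $(m-1)$-dimensional face $\Phi_1$ of $\Pi$ (possibly $\Pi$ itself) are realised. Then every pair $x=\sigma(u)$, $y=\sigma(v)$ has a datum of size $m$.
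\end{prop}
\begin{proof}
Let $\tau:E\to C$ be controlled by a polytope $\Phi$, and let $w\in E$ expose a face $\Phi'$ of $\Phi$. The function $t\mapsto e^{-th_\Phi(w)}\tau(\cdot+tw)$ decreases to a limit $\tau'$ with $0\leq\tau'\leq\tau$. For each $a\in E$ we have $h_\Phi(a+tw)=th_\Phi(w)+h_{\Phi'}(a)$ when $t$ is large, so $\tau'$ is controlled by $\Phi'$. If $\rho\circ\tau=e^\ell$ with $\ell\in\Phi$, then $\rho\circ\tau'$ is $e^\ell$ when $\ell\in\Phi'$ and $0$ otherwise.

Inductively, let $\ell_i$ be a vertex of $\Phi_i$ maximising $\ell(u-v)$, realised by $\rho_i$, and for $i<m$ let $\Phi_{i+1}$ be a facet of $\Phi_i$ not containing $\ell_i$. Repeating the construction gives $\sigma\geq\sigma_1\geq\dots\geq\sigma_m\geq\sigma_{m+1}=0$, where $\sigma_i$ is controlled by $\Phi_i$, and $\rho_j\circ\sigma_i$ is $e^{\ell_j}$ for $j\geq i$ and $0$ for $j<i$. Put
\[
q_i=e^{-\ell_i(u)}\bigl(\sigma_i(u)-\sigma_{i+1}(u)\bigr).
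\]
Then $\rho_j(q_i)=\delta_{ij}$ and $\sum\rho_i(x)q_i=\sigma_1(u)\leq x$. By the choice of $\ell_i$,
\[
\rho_i(y)q_i\leq e^{\ell_i(v-u)}\sigma_i(u)\leq\sigma_i(v)\leq y .
\]
Finally take $y_1=y-\sigma_2(v)$ and $y_i=\sigma_i(v)-\sigma_{i+1}(v)$ for $i\geq2$.
\end{proof}

Since $y\in C^\circ$, the $y_i$ form a frame, and so $m\leq r$. We have proved

\begin{cor}\label{cor:flats}
The largest dimension of a flat is $r-1$. If any two points of $\Omega$ lie in an $(r-1)$-flat, or if any two points of $(C^\circ,d_T)$ lie in an isometric copy of $\ell_\infty^r$, then $C$ has property (D).
\end{cor}

\begin{rmk}
The first assertion contains the theorem of Foertsch and Karlsson \cite{FoK} that a Hilbert geometry isometric to a normed space is a simplex.
\end{rmk}

\section{The rank of a face}

Until the end of Section \ref{sec:irr} the cone $C$ has rank $r$ and property (D).

For complements $a,b\in C$, let $\nu(a,b)$ be the largest $m$ such that $a=a_1+\dots+a_m$ with $a_i\in C$ and $\rho_i(a_j)=\delta_{ij}$ for some $\rho_i\in b^\perp$. It is zero if $a=0$ and at least one otherwise. It depends on $b$ only through the face generated by $b$.

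\begin{lemma}\label{lem:split}
For complements $a,b$ we have $\nu(a,b)+\nu(b,a)=r$. In a datum of size $r$ for $(a,b)$, exactly $\nu(b,a)$ of the $\rho_i$ vanish at $a$.
\end{lemma}
\begin{proof}
Decompositions of $a$ and of $b$ as above form together a frame, so the sum is at most $r$. In a datum, $\rho_i(a)$ and $\rho_i(b)$ are not both zero. They are not both positive either, since $q_i$ would then belong to both faces. So the indices split into $I=\{\,i\mid\rho_i(b)=0\,\}$ and $J=\{\,i\mid\rho_i(a)=0\,\}$. The element $a-\sum_{i\in I}\rho_i(a)q_i$ of $C$ is killed by all the $\rho_i$. Adding it to one of the terms shows that $\nu(a,b)\geq|I|$. Adding $\sum_{i\in I}y_i$ to one of the $y_j$, $j\in J$, shows that $\nu(b,a)\geq|J|$.
\end{proof}

\begin{lemma}\label{lem:conn}
The set $R(Z)$ of elements of $C$ which are complements of a face $Z$ is connected.
\end{lemma}
\begin{proof}
Let $\Theta=\sum_j\sqrt{\rho_j}$, where the $\rho_j\in C^*$ form a basis of $V^*$. This function is strictly concave and strictly increasing on $C$. For $x\in C^\circ$ let $z(x)$ be its unique maximiser on $\{\,z\in Z\mid z\leq x\,\}$. This compact set varies continuously with $x$, because $(1-\epsilon)x\leq x'\leq(1+\epsilon)x$ for $x'$ near $x$. So $x\mapsto x-z(x)$ is a continuous map from $C^\circ$ to $R(Z)$. If $x\to a\in R(Z)$ then $z(x)\to0$, as any limit point lies in $Z$ and below $a$. Hence the image of this map is connected and dense in $R(Z)$.
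\end{proof}

\begin{prop}\label{prop:rank}
There is a function $\rk$ on the faces of $C$ such that $\nu(a,b)=\rk a=r-\rk b$ for all complements $a,b$. It is non-decreasing, it satisfies $1\leq\rk F\leq\dim F$ for $F\neq\{0\}$, and
\begin{equation}\label{eq:span}
F\vee Z=C\ \Longrightarrow\ \rk F+\rk Z\geq r .
\end{equation}
\end{prop}
\begin{proof}
Fix a face $Z$ and $z\in Z^\circ$. Both $\nu(a,z)$ and $\nu(z,a)$ are upper semicontinuous functions of $a\in R(Z)$. Indeed the functionals in their definitions satisfy $\rho_i(a+z)=1$, so we can pass to the limit in decompositions. Their sum is $r$, so both are locally constant, and they are constant by Lemma \ref{lem:conn}. The number $\rk Z=\nu(z,a)=r-\nu(a,z)$ therefore depends neither on $a$ nor on $z$. The bounds on $\rk F$ are clear.

Let $Z\subset Z'\neq C$ and $z'\in Z'^\circ$. Write $a\in R(Z)$ as $a'+c$ with $a'\in R(Z')$ and $c\in Z'$. Adding $c$ to one term of a decomposition of $a'$ gives $\nu(a,z)\geq\nu(a',z')$, that is $\rk Z\leq\rk Z'$. Now \eqref{eq:span} holds because $F$ contains a complement of $Z$.
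\end{proof}

\begin{defi}
A non-zero face is \emph{minimal} if all the faces strictly contained in it have smaller rank. The \emph{cores} of a non-zero face are the minimal faces of the same rank contained in it.
\end{defi}

For example, in the cone over a square the edges have rank one, and their cores are their vertices. We regard a face $G$ as a cone in its span, and $G^*$ is its dual in this sense.

\begin{prop}\label{prop:min}
Let $Z\neq C$ be a face, and let $G$ be minimal for inclusion among the faces with $G\vee Z=C$. Then $G$ is a complement of $Z$ and a minimal face. Moreover:
\begin{enumerate}
\item Every element of $G^*$ is the restriction of an element of $Z^\perp$. Hence $(B\vee Z)\cap G=B$ for every face $B$ of $G$.
\item If $A$ and $B$ are complements in $G$, then $A$ and $B\vee Z$ are complements in $C$.
\item The cone $G$ has rank $\rk G$ and property (D), and its rank function is the restriction of $\rk$. For every face $B$ of $G$ we have $\rk(B\vee Z)=\rk B+\rk Z$.
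\end{enumerate}
Conversely, the hypothesis holds whenever $G$ is a minimal face with $G\vee Z=C$ and $\rk G+\rk Z=r$. In particular it holds for every complement $Z$ of a minimal face $G$.
\end{prop}
\begin{proof}
As $G$ contains a complement of $Z$, it is one. Let $U$ be its span, $k=\rk G$ and $z\in Z^\circ$.

(1) No non-zero element of $Z^\perp$ vanishes on $U$, so the restrictions form a closed convex subcone of $G^*$. If $u\in U\setminus G$, a segment from $G^\circ$ to $u$ meets the relative boundary of $G$ at a point $b$. Since $b\vee Z\neq C$, some non-zero $\rho\in Z^\perp$ vanishes at $b$, and then $\rho(u)<0$. So the subcone is all of $G^*$. In particular, for $a,b\in G$ the inequality $a\leq b+tz$ implies $a\leq b$. This gives the second assertion, and (2) follows from it.

(3) By (1), the largest size of a frame of $G$ with sum $g\in G^\circ$ is $\nu(g,z)=k$. Let $x,y\in G^\circ$. Take normalised data $(q_i^\delta,y_i^\delta,\rho_i^\delta)$ for $(z+\delta x,y)$ converging, along a sequence $\delta\to0^+$, to a datum $(q_i,y_i,\rho_i)$ for $(z,y)$. By Lemma \ref{lem:split} the set $J=\{\,i\mid\rho_i(z)=0\,\}$ has $k$ elements. For $i\in J$ we have $q_i\leq y$, so $q_i\in G$. Now
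\[
\delta\sum_{i\in J}\rho_i^\delta(x)q_i^\delta\leq z+\delta x .
\]
Apply any element of $Z^\perp$, divide by $\delta$ and pass to the limit. By (1) we obtain $\sum_{i\in J}\rho_i(x)q_i\leq x$. After adding the $y_i$, $i\notin J$, to one of the others, we have a datum of size $k$ in $G$. So $G$ has (D).

If $a,b$ are complements in $G$, then by (1) the number $\nu(a,b)$ computed in $G$ equals $\nu(a,b+z)$ computed in $C$. So the rank functions agree. It follows that $G$ is a minimal face, and that $\rk(B\vee Z)=r-\rk A=r-k+\rk B$ in the situation of (2).

The converse follows from \eqref{eq:span}.
\end{proof}

\section{More on minimal faces}

We fix a minimal face $G$ with span $U$, and let $W$ be the open convex set $C^\circ+U$. For positive matrices, the map constructed next is the shorted operator of Krein and of Anderson and Trapp \cite{AT}.

\begin{lemma}\label{lem:short}
For $x\in W$ the set $\{\,u\in U\mid u\leq x\,\}$ has a greatest element $s(x)$, and $z_x=x-s(x)$ is a complement of $G$.
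\end{lemma}
\begin{proof}
The set is non-empty and its part above any of its points is compact, so it has a maximal element $u$. Then $x-u$ is a complement of $G$. By Proposition \ref{prop:min}, any $\varphi\in G^*$ extends to some $\rho\in(x-u)^\perp$. If $u'\in U$ and $u'\leq x$, then $\varphi(u')\leq\rho(x)=\varphi(u)$. Hence $u'\leq u$.
\end{proof}

The map $s:W\to U$ is order preserving, it satisfies $s(x+u)=s(x)+u$ for $u\in U$, and $\varphi\circ s$ is concave for $\varphi\in G^*$. So $s$ is locally Lipschitz and almost everywhere differentiable. We call $x$ \emph{regular} if $s$ has a derivative $\pi_x:V\to U$ at $x$, and we let $\PP$ be the closure of the set of these derivatives. Each $\pi\in\PP$ is a linear projection onto $U$ with $\pi(C)=G$.

\begin{prop}\label{prop:proj}
The following hold.
\begin{enumerate}
\item If $x$ is regular then $z_x^\perp=\{\,\varphi\pi_x\mid\varphi\in G^*\,\}$.
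\item Every complement $z$ of $G$ is killed by some $\pi\in\PP$.
\item If $\rho$ is smooth and its restriction $\varphi$ to $U$ is not zero, then $\varphi$ is smooth for $G$ and $\rho=\varphi\pi$ for some $\pi\in\PP$.
\item Let $\varphi\in G^*$ be smooth at $b\in G$, and let $N$ be a face of $C$ containing $b$ with $\rk N<\rk G$. Then $\varphi\pi$ vanishes on $N$ for all $\pi\in\PP$.
\item Let $G'$ be a minimal face having a complement in common with $G$. Then there is a regular $x$ for which $\pi_x$ restricts to an isomorphism of the cone $G'$ onto $G$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $\rho\in z_x^\perp$, then $\rho\geq\rho\circ s$ on $W$ with equality at $x$, so $\rho=\rho\pi_x$. Every $\varphi\in G^*$ is the restriction of such a $\rho$.

(2) Since $\pi_x(z_x)=0$ by (1), we have $\pi_x(x)=s(x)$. Also $s(z)=0$. Let $x$ tend to $z\in W$ through regular points, and take a limit of the $\pi_x$.

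(3) Let $\rho$ be smooth at $a$. Then $a\vee G=C$, so $a\in W$. We have $0\leq s(a)\leq a$, hence $\varphi(s(a))=0$. Take $\pi\in\PP$ killing $z_a$. If $\varphi'\in G^*$ vanishes at $s(a)$, then $\varphi'\pi$ vanishes at $a$ and is a multiple of $\rho$. Both assertions follow.

(4) Let $x$ be regular. By \eqref{eq:span} we have $N\vee z_x\neq C$. By (1), some non-zero $\varphi'\pi_x$ with $\varphi'\in G^*$ vanishes on $N$. As $\varphi'(b)=0$, $\varphi'$ is a multiple of $\varphi$. The general case follows by continuity.

(5) Let $z$ be the common complement and $x$ a regular point near $z$. Then $z_x$ is near $z$, so $G'\vee z_x=C$, and Proposition \ref{prop:min} applies to $G'$ and $z_x$. By (1), a vector $v$ in the span of $G'$ lies in $G'$ if and only if $\pi_xv\in G$. So $\pi_x$ is injective on this span and $\dim G'\leq\dim G$. By symmetry the dimensions are equal.
\end{proof}

\begin{prop}\label{prop:hat}
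Let $Z$ be a complement of $G$.
\begin{enumerate}
\item Every $m\in C$ lies in $B\vee Z$ for some face $B$ of $G$ with $\rk B\leq\rk m$.
\item Let $H\supset G$ be a face with $H\cap Z=\{0\}$. For every face $B$ of $G$, the face $\widehat B=H\cap(B\vee Z)$ has the same rank as $B$.
\end{enumerate}
\end{prop}
\begin{proof}
We first note that if $z\in Z$, $m\in C$ and $z-m\in W$, then $-s(z-m)\in G$. Indeed every element of $Z^\perp$ is non-negative on this vector.

(1) Choose $z\in Z^\circ$ so large that $z-m\in W$, and put $u=-s(z-m)\in G$. Then $z'=z-m+u$ is a complement of $G$, and in particular $m\leq u+z$. Let $b$ be a complement of $u$ in $G$. By Proposition \ref{prop:min}(2), $\rk(b+z')=r-\rk u$. Since $m+(b+z')=z+u+b\in C^\circ$, \eqref{eq:span} gives $\rk m\geq\rk u$.

(2) Let $A$ be a complement of $B$ in $G$. Then $A\vee Z$ is a complement of $B$, and it suffices to show that it is also one of $\widehat B\supset B$. Let $n\in\widehat B\cap(A\vee Z)$, say $n\leq a+z$ and $n\leq b+z$ with $a\in A$, $b\in B$ and $z\in Z^\circ$. Then $x=2z-n$ lies in $W$ and above both $-a$ and $-b$. So $0\leq-s(x)\leq a$ and $-s(x)\leq b$, which forces $s(x)=0$. Hence $n\leq2z$ and $n\in H\cap Z=\{0\}$.
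\end{proof}

\begin{cor}\label{cor:subadd}
For all faces $F$ and $Z$ we have $\rk(F\vee Z)\leq\rk F+\rk Z$.
\end{cor}
\begin{proof}
If $Z\neq C$, take a minimal face complementary to $Z$ and apply (1) to $m\in F^\circ$. Then use Proposition \ref{prop:min}(3).
\end{proof}

\begin{lemma}\label{lem:cores}
All the cores of a non-zero face $H$ are isomorphic cones.
\end{lemma}
\begin{proof}
Let $X=\{\,z\in C\mid z\vee H=C,\ \rk z=r-\rk H\,\}$. Each $z\in X$ can be written $z'+m$ with $z'\in R(H)$ and $m\in H$. The points $z'+tm$, $0<t\leq1$, generate the same face as $z$. So $X$ is connected by Lemma \ref{lem:conn}. By Proposition \ref{prop:min}, each $z\in X$ is a complement of some core, which remains a complement of the nearby points of $X$. The cores complementary to a given $z$ are isomorphic by Proposition \ref{prop:proj}(5). Their isomorphism type is thus locally constant on $X$, hence constant. Finally every core has a complement in $X$.
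\end{proof}

\begin{defi}
A \emph{line} is a minimal face of rank two.
\end{defi}

By Lemma \ref{lem:easy} a line is either a quadrant, or irreducible and of dimension at least three. We examine the two cases in turn.

\begin{prop}\label{prop:quadrant}
Let $e,f$ be atoms such that $H=e\vee f$ has rank two and its cores are quadrants. Then $H$ is the quadrant spanned by $e$ and $f$.
\end{prop}
\begin{proof}
Let $Z$ be a complement of $H$, and $G$ a core complementary to $Z$, spanned by atoms $p$ and $q$. By Proposition \ref{prop:hat}, each of $e$ and $f$ lies in one of the faces $\widehat p$ and $\widehat q$, which have rank one. They do not lie in the same one, so say $e\in\widehat p$ and $f\in\widehat q$. By Proposition \ref{prop:proj}(3) and (4), a smooth functional which is positive at $p$ vanishes on $\widehat q$, and so at $f$. We have $\lambda p\leq e+f$ for some $\lambda>0$. Testing on smooth functionals gives $\lambda p\leq e$. So $p$ is a multiple of $e$, and likewise $q$ is a multiple of $f$.
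\end{proof}

\begin{prop}\label{prop:line}
A face $H$ of rank two whose cores are irreducible is a line.
\end{prop}
\begin{proof}
Let $Z$ be a complement of $H$, and $G$ a core complementary to $Z$.

\emph{Step one.} Let $G'$ be a core, with span $U'$, having some complement in common with $G$. Let $\theta:U'\to U$ be the restriction of $\pi_{x_0}$ given by Proposition \ref{prop:proj}(5). We show that every $\pi\in\PP$ equals $\theta$ on $U'$.

Let $\varphi\in G^*$ be smooth at $b$, and put $m=\theta^{-1}b$. Then $\rk m=1$, so $m\in\widehat B$ for a face $B$ of $G$ of rank one. Since $\rk\widehat B=1$, we have $\widehat B\vee z_{x_0}\neq C$, and some non-zero $\varphi'\pi_{x_0}$ with $\varphi'\in G^*$ vanishes on $\widehat B$. Then $\varphi'(b)=0$, so $\varphi'$ is a multiple of $\varphi$ and $B$ is contained in $B_\varphi=G\cap\ker\varphi$. The face $\widehat{B_\varphi}$ has rank one and contains $b$ and $m$. By Proposition \ref{prop:proj}(4), $\varphi\pi(m)=0$ for every $\pi\in\PP$. In other words $\varphi\pi\theta^{-1}\in G^*$ vanishes at $b$, and is a multiple of $\varphi$. By Lemma \ref{lem:irr}(1), $\pi\theta^{-1}$ is scalar.

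Thus $\partial_vs=c\,\theta v$ almost everywhere on $W$ for $v\in U'$, where $c$ is a locally bounded function. In the sense of distributions $(\partial_wc)\theta v=(\partial_vc)\theta w$ for $v,w\in U'$. As $\dim U'\geq2$, this gives $\partial_vc=0$, and so $\partial_v^2s=0$. For $\varphi\in G^*$ the Hessian of $\varphi\circ s$ is negative semidefinite, so the vanishing of a diagonal entry forces that of its row. Hence $\partial_w\partial_vs=0$ for all $w\in V$, and $c$ is almost everywhere equal to a constant $c_0$. By continuity $s(x+v)=s(x)+c_0\theta v$ whenever $x$ and $x+v$ lie in $W$ and $v\in U'$. Differentiating at $x_0$ gives $c_0=1$, and our assertion follows.

\emph{Step two.} We show that $G'=G$. By step one and Proposition \ref{prop:proj}(3), the identity $\rho|_{U'}=\rho\theta$ holds for every smooth $\rho$ which is non-zero on $G$. The atoms of $Z^\perp$ are limits of such functionals, so it holds on $Z^\perp$. Therefore $G'\vee Z=C$, and $G'$ is also a complement of $Z$. We may then exchange $G$ and $G'$ in step one, and we see that a smooth functional which is non-zero on $G'$ is non-zero on $G$. So the identity holds for all smooth $\rho$, and $\theta v=v$ for $v\in U'$.

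\emph{Step three.} Fix a regular $x$ and put $H_0=H\cap\ker\pi_x$. We show that $H=G+H_0$. For $y\in H^\circ$ we have $\pi_xy\in G^\circ$. The set $Y=\{\,y'\in H\mid\pi_xy'=\pi_xy\,\}$ is closed and convex, contains no straight line, and has recession cone $H_0$. Let $F$ be the face generated by an extreme point of $Y$. Then $\pi_x$ is injective on the span of $F$, so $\dim F\leq\dim G$. Moreover $F\vee z_x=C$ by Proposition \ref{prop:proj}(1). So $F$ contains a core complementary to $z_x$, and this core is $G$ by step two. Hence $F=G$, and the only extreme point of $Y$ is $\pi_xy$. Thus $y\in\pi_xy+H_0$, and we conclude by taking closures.

\emph{Step four.} Suppose that $H_0$ contains an atom $m$, so that $H=G\times H_0$. If $\varphi\in G^*$ is smooth at $b$, the face $b\vee m$ is the product of a proper face of $G$ and a ray. It has no face isomorphic to $G$, so it has rank one by Lemma \ref{lem:cores}. By Proposition \ref{prop:proj}(3) and (4), every smooth functional of $C$ vanishes on $G$ or at $m$. For $z\in Z^\circ$ and $g\in G^\circ$ we have $\lambda m\leq z+g$ for some $\lambda>0$. Testing on smooth functionals gives $\lambda m\leq z$, which contradicts $H\cap Z=\{0\}$. So $H=G$.
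\end{proof}

\section{Case of an irreducible cone}\label{sec:irr}

We now assume in addition that $C$ is irreducible and $r\geq3$.

\begin{prop}\label{prop:noquadrant}
No line is a quadrant. Consequently every face of rank two is an irreducible line.
\end{prop}
\begin{proof}
Suppose that a line $G$ is the quadrant spanned by atoms $e$ and $p$. Let $f$ be a neighbour of $e$, and let $\rho$ be smooth at $a$ and positive at $e$ and $f$. Then $a+e$ and $a+f$ lie in $C^\circ$. In particular $a\in W$. Since $s(a)\in G$ is killed by $\rho$, it is a multiple of $p$. It follows that $(f\vee p)\vee z_a=C$. So $f\vee p$ contains a minimal face complementary to $z_a$, and this is a quadrant by Proposition \ref{prop:proj}(5). By Corollary \ref{cor:subadd}, Lemma \ref{lem:cores} and Proposition \ref{prop:quadrant}, $f\vee p$ is itself a line and a quadrant. By Lemma \ref{lem:irr}(2) we can repeat this until $f=p$, which is absurd. The second assertion follows from Proposition \ref{prop:line}.
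\end{proof}

\begin{prop}\label{prop:allmin}
The faces of rank one are rays, and every non-zero face is minimal.
\end{prop}
\begin{proof}
Let $B$ have rank one. Its join with an atom of a minimal face complementary to $B$ has rank two by Proposition \ref{prop:min}(3). So $B$ lies in a line $L$. Let $Z$ be a minimal face complementary to $L$, which exists as $r\geq3$. Choose atoms $e\in Z$ and $c\in B$, a complement $Y$ of $e$ in $Z$ and a complement $A$ of $c$ in $L$. Then $(c\vee e)\vee(A\vee Y)=C$ and $\rk(A\vee Y)\leq r-2$. Hence
\[
2\leq\rk(c\vee e)\leq\rk(B\vee e)\leq2 .
\]
As faces of rank two are minimal, $c\vee e=B\vee e$. So $B\subset(c\vee Z)\cap L=\R_+c$.

Now let $H$ be any non-zero face, $Z$ a complement of $H$, and $G$ a core complementary to $Z$. By Proposition \ref{prop:hat} each atom of $H$ lies in a face $\widehat B$ of rank one. This face is a ray, so $\widehat B=B\subset G$. Hence $H=G$.
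\end{proof}

We have reached a projective geometry of faces. Convex bodies whose faces form a projective space are studied, up to homeomorphism, by Labardini-Fragoso, Neumann-Coto and Takane \cite{LNT}. Related configurations of ovoids are identified with Veronese varieties in \cite{KSV}. We do not use these results, since our projections make the classical perspectivities linear and allow a direct argument.

\begin{prop}\label{prop:lorentz}
Every line $L$ is a Lorentz cone.
\end{prop}
\begin{proof}
By Proposition \ref{prop:allmin} the boundary rays of $L$ are extreme. By Proposition \ref{prop:min}(3), $L$ lies in a face $P$ of rank three. This face is minimal, so it is a cone with property (D), and we work in it. Two distinct extreme rays of $P$ generate a line. Two distinct lines generate $P$ and cannot be complements, so they share exactly one ray. The extreme rays and the lines of $P$ thus form a projective plane.

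Let $L_1,L_2$ be lines of $P$ and $c$ an atom of $P$ outside both. Then $c$ is a complement of $L_2$, and Proposition \ref{prop:proj}(2) gives a projection $\pi$ of $P$ onto $L_2$ with $\pi c=0$. Let $g_i\in L_i$ be atoms with $c\vee g_1=c\vee g_2$. Then $g_1\leq t(c+g_2)$ and $g_2\leq t(c+g_1)$ for large $t$, so $\pi g_1$ is a positive multiple of $g_2$. Thus $\pi$ maps $L_1$ onto $L_2$ and induces the perspectivity of centre $c$. By symmetry $\dim L_1=\dim L_2$, so it is an isomorphism. In any projective plane, the products of perspectivities act transitively on the triples of distinct points of a line. Hence the automorphisms of $L$ act transitively on the triples of distinct boundary rays.

In particular $L$ has a unique supporting hyperplane along each boundary ray. Let $a\neq b$ be boundary rays, and let $\alpha,\beta\in L^*$ be non-zero and vanish on $b$ and on $a$ respectively. An automorphism fixing $a$ and $b$ multiplies $\alpha/\beta$ by a constant. Every positive constant occurs, because $\alpha/\beta$ takes every positive value on the other boundary rays. So these automorphisms are transitive on the rays of the open quadrant spanned by $a$ and $b$. Fix $u\in L^\circ$. Each boundary ray $a$ bounds such a quadrant containing $u$. It follows that the stabiliser of $u$ is transitive on the boundary rays. This stabiliser is compact, so it preserves a scalar product. All the boundary rays then make the same angle with $u$.
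\end{proof}

\begin{prop}\label{prop:symmetric}
The cone $C$ is symmetric.
\end{prop}
\begin{proof}
Let $e$ be an atom and $G$ a face complementary to $e$, with span $U$. Choose $\rho\in G^\perp$ with $\rho(e)=1$, and $\pi\in\PP$ with $\pi e=0$. Then $V=\R e\oplus N\oplus U$, where $N=\ker\rho\cap\ker\pi$. For real $t\neq0$ let $T_t$ act on these three summands by $t^2$, $t$ and $1$.

We claim that $T_t$ is an automorphism of $C$. Every atom lies in a line $L$ containing $e$. As $L\vee G=C$ and $\rk L+\rk G>r$, this line contains an atom $g$ of $G$, and $L=e\vee g$. So $\pi$ maps $L$ onto $\R_+g$. On the span of $L$, the kernels of $\rho$ and $\pi$ are therefore the tangent hyperplanes along $g$ and $e$. By Proposition \ref{prop:lorentz},
\[
L=\{\,\alpha e+n+\beta g\mid\alpha,\beta\geq0,\ n\in N_L,\ |n|^2\leq\alpha\beta\,\}
\]
for a subspace $N_L\subset N$ with a euclidean norm. This set is invariant under $T_t$, which proves the claim.

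Let $x\in C^\circ$. Any atom $e$ can be scaled so that $x-e$ is a complement of $e$. Taking for $G$ the face generated by $x-e$, we get $T_tx=x+(t^2-1)e$. By iteration the orbit of $x$ contains $x+C$. Any two orbits in $C^\circ$ therefore meet, and $C$ is homogeneous.

Let $\chi(x)=\int_{C^*}\exp(-\omega(x))\,d\omega$ be the characteristic function of $C$. The Hessian of $\log\chi$ is positive definite, and the form $d\log\chi$ is invariant under automorphisms \cite[Section I.3]{FK}. Fix $x\in C^\circ$. Let $\langle\cdot,\cdot\rangle$ be the Hessian at $x$, and let $\ell=-(d\log\chi)_x$, which is positive on $C\setminus\{0\}$. With $e$ and $G$ as in the last paragraph,
\[
\forall v\in V,\quad (d\log\chi)_{x+(t^2-1)e}(T_tv)=-\ell(v).
\]
Taking $t=-1$ shows that $\ell$ vanishes on $N$. Differentiating at $t=1$ then gives
\[
\langle e,v\rangle=\ell(e)\rho(v).
\]
So the isomorphism $v\mapsto\langle v,\cdot\rangle$ maps $C$ into $C^*$. Now let $\rho$ be any smooth functional. The face $H=C\cap\ker\rho$ is a complement of every atom outside it, so it has rank $r-1$. Write $x=e+g$ with $g\in H$ and $e$ a complement of $H$. Then $e$ has rank one and is an atom, $g$ is a complement of $e$, and $\rho\in g^\perp$. By the formula, $\rho$ is a positive multiple of $\langle e,\cdot\rangle$. The image of $C$ is closed and contains all the smooth functionals, so it is $C^*$.
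\end{proof}

\section{Case of a general cone}

\begin{thm}\label{thm:main}
For a cone $C$ of rank $r$ the following conditions are equivalent.
\begin{enumerate}
\item Any two points of $(\Omega,d_H)$ lie in a flat whose dimension is the largest among all the flats of $\Omega$.
\item Any two points of $(C^\circ,d_T)$ lie in a subset isometric to $\ell_\infty^r$.
\item Any two points of $C^\circ$ are simultaneously diagonalisable.
\item Every irreducible factor of $C$ is symmetric or has rank two.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:easy}, (4) implies (3). The largest dimension of a flat is $r-1$, so (3) implies (1) and (2). By Corollary \ref{cor:flats}, each of (1) and (2) implies property (D). Assume (D), and let $G$ be an irreducible factor of $C$ and $Z$ the sum of the other factors. Then $G$ is minimal for inclusion among the faces with $G\vee Z=C$, so it has (D) by Proposition \ref{prop:min}. If it has rank one it is a half-line. If it has rank at least three it is symmetric by Proposition \ref{prop:symmetric}.
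\end{proof}

\begin{cor}\label{cor:main}
Let $C$ be irreducible and $k\geq2$. Assume one of the following:
\begin{enumerate}
\item any two points of $\Omega$ lie in a $k$-flat, and there is no $(k+1)$-flat;
\item every properly embedded simplex which is maximal for inclusion has dimension $k$.
\end{enumerate}
Then $C$ is isomorphic to the cone of positive semidefinite hermitian matrices of size $k+1$ over the reals, the complex numbers or the quaternions, or else $k=2$ and $C$ is the exceptional cone of dimension $27$.
\end{cor}
\begin{proof}
Any two points lie on a chord, which is a properly embedded simplex and is contained in a maximal one. So in both cases $r=k+1\geq3$ and Theorem \ref{thm:main} applies. We conclude by the classification of irreducible symmetric cones \cite{FK}.
\end{proof}

\begin{rmk}
Under these hypotheses the isometry group of $\Omega$ is thus transitive, and by \cite{B} the projective automorphisms form a subgroup of index two in it.
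\end{rmk}

In Zimmer's theorem the simplices need not have maximal dimension. Without a group this condition cannot be dropped, however large the simplices are.

\begin{prop}\label{prop:example}
For every $n\geq3$ there is an irreducible polyhedral cone of dimension $n+3$ which is not symmetric, and for which any two points of $\Omega$ lie in a properly embedded simplex of dimension $n-1$.
\end{prop}
\begin{proof}
Let $K\subset\R^3$ be the cone over a convex $n$-gon. For each $i$ choose a linear form $u_i$ which is positive at the $i$-th vertex and negative at the others. No three vertices are collinear. So we can take the corners $K\cap\{u_i>0\}$ so small that no plane through the origin meets three of them. Put
\[
C=\{\,(\xi,t)\in K\times\R^n\mid t_i\geq0\text{ and }t_i\geq u_i(\xi)\text{ for }1\leq i\leq n\,\}.
\]
Any two points of $C^\circ$ lie in $P\times\R^n$ for some plane $P$ through the origin. At least $n-2$ of the $u_i$ are non-positive on $K\cap P$. So $C\cap(P\times\R^n)$ is the product of $n-2$ half-lines and a cone of dimension four. Replacing the latter by a plane section through the components of our two points, we obtain a section of $C$ which is an orthant of dimension $n$ and contains both points.

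The forms $t_i$, $t_i-u_i$ and the forms defining the edges of the polygon all define facets of $C$. If $C$ were a product, each of them would be supported on one factor, and the members of a minimal linear dependence would be supported on the same one. But $t_i$, $t_i-u_i$, the forms of the two edges at the $i$-th vertex and the form of any third edge make up such a dependence. Hence $C$ is irreducible. By Lemma \ref{lem:irr}(1) the dilations have finite index in its automorphism group, so it is not symmetric.
\end{proof}

\begin{question}
The proof of Proposition \ref{prop:min}(3) uses flats passing exactly through the given points. Does the conclusion of Theorem \ref{thm:main} still hold if any two points of $\Omega$ are only assumed to lie within a fixed distance of an $(r-1)$-flat?
\end{question}

\begin{thebibliography}{99}

\bibitem{AT}
W.~N. Anderson and G.~E. Trapp.
Shorted operators. II.
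\emph{SIAM J. Appl. Math.}, 28:60--71, 1975.

\bibitem{Ba}
W.~Ballmann.
Nonpositively curved manifolds of higher rank.
\emph{Ann. of Math.}, 122:597--609, 1985.

\bibitem{BH}
H.~Barnum and J.~Hilgert.
Strongly symmetric spectral convex bodies are Jordan algebra state spaces.
arXiv:1904.03753.

\bibitem{B}
A.~Bosch\'e.
Symmetric cones, the Hilbert and Thompson metrics.
arXiv:1207.3214.

\bibitem{BS}
K.~Burns and R.~Spatzier.
Manifolds of nonpositive curvature and their buildings.
\emph{Publ. Math. IH\'ES}, 65:35--59, 1987.

\bibitem{dlH}
P.~de~la Harpe.
On Hilbert's metric for simplices.
In \emph{Geometric group theory, Vol.~1}, pages 97--119. Cambridge University Press, 1993.

\bibitem{FK}
J.~Faraut and A.~Kor\'anyi.
\emph{Analysis on symmetric cones}.
Clarendon Press, Oxford, 1994.

\bibitem{F}
T.~Figiel.
On nonlinear isometric embeddings of normed linear spaces.
\emph{Bull. Acad. Polon. Sci.}, 16:185--188, 1968.

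\bibitem{FoK}
T.~Foertsch and A.~Karlsson.
Hilbert metrics and Minkowski norms.
\emph{J. Geom.}, 83:22--31, 2005.

\bibitem{KSV}
O.~Krauss, J.~Schillewaert and H.~Van Maldeghem.
Veronesean representations of Moufang planes.
\emph{Michigan Math. J.}, 64:819--847, 2015.

\bibitem{LNT}
D.~Labardini-Fragoso, M.~Neumann-Coto and M.~Takane.
Cones and convex bodies with modular face lattices.
arXiv:0903.0643.

\bibitem{RR}
\emph{Rank rigidity for Hadamard spaces}.
Preprint, arXiv:2612.31289, 2026.

\bibitem{R}
R.~T. Rockafellar.
\emph{Convex analysis}.
Princeton University Press, 1970.

\bibitem{RT}
M.~Roelands and S.~Tiersma.
An order-theoretic characterization of JB-algebras.
arXiv:2507.09526.

\bibitem{S}
S.~Stadler.
CAT(0) spaces of higher rank I.
arXiv:2212.07082.

\bibitem{W}
C.~Walsh.
Gauge-reversing maps on cones, and Hilbert and Thompson isometries.
\emph{Geom. Topol.}, 22:55--104, 2018.

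\bibitem{Z}
A.~Zimmer.
A higher rank rigidity theorem for convex real projective manifolds.
\emph{Geom. Topol.}, 27:2899--2936, 2023.

\end{thebibliography}
\end{document}
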